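\documentclass{amsart}
\usepackage{amssymb, enumerate}

\newtheorem{main}{Theorem}
\renewcommand{\themain}{\Alph{main}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ho}{Ho}
\DeclareMathOperator{\add}{add}
\DeclareMathOperator{\coh}{coh}
\DeclareMathOperator{\Qcoh}{Qcoh}
\DeclareMathOperator{\Mod}{Mod-}
\DeclareMathOperator{\modh}{mod-}
\DeclareMathOperator{\proj}{proj-}

\newcommand{\bZ}{{\mathbb Z}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\cG}{{\mathcal G}}
\newcommand{\cN}{{\mathcal N}}
\newcommand{\cO}{{\mathcal O}}
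\newcommand{\cS}{{\mathcal S}}
\newcommand{\cT}{{\mathcal T}}
\newcommand{\cU}{{\mathcal U}}
\newcommand{\D}{{\mathcal D}}
\newcommand{\Dc}{{\mathcal D}_c}
\newcommand{\Db}{{\mathcal D}_b}
\newcommand{\bC}{{\mathbf C}}
\newcommand{\bD}{{\mathbf D}}
\newcommand{\bP}{{\mathbf P}}
\newcommand{\Sp}{{\Sigma'}}
\newcommand{\he}{\simeq}
\newcommand{\iso}{\cong}
\newcommand{\dfn}{\textbf}

\begin{document}

\title[Derived categories without the shift]{$K$-theory and derived categories without the shift}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We show that the derived category of a ring, regarded as an ordinary
category with no shift functor and no triangles, determines the
algebraic $K$-theory of the ring, provided the ring has no simple
Artinian direct factor.  For arbitrary rings we determine exactly when
the derived categories are equivalent as ordinary categories.  There
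are parallel results for perfect complexes, $G$-theory, exact
categories and Grothendieck categories.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

The algebraic $K$-theory of a ring is built from the homotopy theory of
its perfect complexes, and one may ask how much of that homotopy theory
can be forgotten before the $K$-groups are lost.  For general homotopy
theories, passing to the triangulated homotopy category already forgets
too much \cite{Sch}.  For rings it does not: Dugger and Shipley
\cite{DS} proved that a triangulated equivalence of derived categories
forces the $K$-theory spaces to be equivalent.  They also observed that
the equivalence need not preserve triangles, as long as it commutes
with the shift \cite[Remark 4.4]{DS}.

In this paper we forget the shift as well, and keep only objects,
morphisms and composition.  There is an evident obstruction.  If $k$ is
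a field, its derived category is a product of copies of $\Mod k$
indexed by $\bZ$.  A bijection $\bZ\iso\bZ\amalg\bZ$ therefore makes the
derived categories of $k$ and $k\times k$ equivalent, although the two
rings have different $K_0$.  We prove that duplicating a factor in this
way is the only thing that can go wrong.

\smallskip

Here are the precise statements.  Write $\D(R)$ for the unbounded
derived category of a ring $R$.  For emphasis, an equivalence of
ordinary categories will be called a \dfn{plain equivalence}.  As usual,
$R$ and $S$ are \dfn{derived equivalent} if there is a triangulated
equivalence between $\D(R)$ and $\D(S)$.

\begin{main}\label{thm-A}
Let $R$ be a ring with no simple Artinian direct factor, and let $S$ be
any ring.  If there is a plain equivalence $\D(R)\he\D(S)$, then $R$
and $S$ are derived equivalent and $K(R)\he K(S)$.
\end{main}

\noindent
Even the statement about $K_0$ is not formal.  A plain equivalence need
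not commute with the shift on objects, and it need not induce any map
on $K_0$; see Example~\ref{ex-Dedekind}.

\medskip

Theorem~\ref{thm-A} is part of a classification which has no hypotheses
on the rings.  Let $\Dc(R)\subseteq\D(R)$ be the subcategory of perfect
complexes.

\begin{main}\label{thm-B}
Let $R$ and $S$ be rings.
\begin{enumerate}[\rm (a)]
\item There is a plain equivalence $\D(R)\he\D(S)$ if and only if
$R\times A$ is derived equivalent to $S\times B$, for some finite
product $A$ of semisimple direct factors of $R$ and some finite product
$B$ of semisimple direct factors of $S$.  (Factors may be repeated.)
\item There is a plain equivalence $\Dc(R)\he\Dc(S)$ if and only if the
same condition holds with `von Neumann regular' in place of
`semisimple'.
\end{enumerate}
In either case $K(R)\times K(A)\he K(S)\times K(B)$.  One can take
$A=B=0$ if $R$ has no nonzero direct factor of the relevant kind, and
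also if $R$ and $S$ are both indecomposable.
\end{main}

Rings are not essential here.  A map $f$ \dfn{splits} if $f=fhf$ for
some $h$, and a \dfn{split factor} of an additive category is a direct
factor in which every map splits.  For an exact category $\cE$, let
$\Db(\cE)$ be the bounded derived category and let $\bD_b(\cE)$ be its
usual model as a stable $\infty$-category.

\begin{main}\label{thm-C}
For a small, idempotent complete exact category $\cE$, the following
are equivalent.
\begin{enumerate}[\rm (1)]
\item $\cE$ has no nonzero split factor.
\item Every stable $\infty$-category $\bC$ admitting a plain
equivalence $\Ho\bC\he\Db(\cE)$ is equivalent to $\bD_b(\cE)$.
\end{enumerate}
When they hold, $K(\bC)\he K(\cE)$ for every such $\bC$.
\end{main}

In particular, the ordinary category $\Db(\modh R)$ determines the
$G$-theory of a right Noetherian ring with no simple Artinian factor.
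Likewise $\Db(\coh X)$ determines the $G$-theory of a connected
Noetherian scheme other than the spectrum of a field
(Corollary~\ref{cor-G}).

The invariance of $K$-theory under \emph{triangulated} equivalences is
by now well understood.  Neeman \cite{N} proved it for bounded derived
categories of abelian categories, and \cite{DS} proved it for rings by
means of Rickard's tilting theory \cite{R}.  Both results are now
subsumed by theorems on uniqueness of enhancements.  These were proved
by Lunts--Orlov \cite{LO}, by Canonaco--Stellari \cite{CS} for
Grothendieck categories, by Antieau \cite{An} in the
$\infty$-categorical setting, by Canonaco--Neeman--Stellari
\cite{CNS1,CNS2} for all abelian categories and all quasi-compact
quasi-separated schemes, and by Lorenzin \cite{Lo} for bounded derived
categories of exact categories.  In all of this work the equivalence is
assumed to be triangulated.  The weakest hypothesis we know in the
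literature is the one in \cite[Remark 4.4]{DS}.  What is new in the
present paper is that the shift can be dropped, together with the exact
description of the exceptions.

A plain equivalence amounts to two triangulations of one additive
category, with suspensions $\Sigma$ and $\Sp$.  Our proofs rest on two
points:

\medskip

{\em
\begin{enumerate}[\rm (1)]
\item The functors $\Sigma$ and $\Sp$ have the same effect on
morphisms, up to an error governed by split maps
(Proposition~\ref{pr-Heller}).\\

\item On $\Db(\cE)$ this error is confined to split factors.  In their
absence, $\Sp^n\cE=\Sigma^n\cE$ for all $n$
(Theorem~\ref{thm-decomp} and Corollary~\ref{cor-shift}).
\end{enumerate}}

\medskip

\noindent
The first point is extracted from theorems of Freyd \cite{F} and Heller
\cite{H}, which identify the suspension with a third cosyzygy in a
category of functors.  Those theorems are normally used to construct or
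classify triangulations with a given suspension, as in \cite{Am,M}.
The second point is our main observation.  Once it is known, we can
adapt the familiar methods for triangulated equivalences.

\smallskip

Our last theorem concerns unbounded derived categories.  It applies in
particular to the abelian categories of \cite[Theorem D]{DS}.  For a
Grothendieck category $\cG$, let $K_c(\cG)$ be the $K$-theory of the
compact objects in the derived $\infty$-category $\bD(\cG)$.

\begin{main}\label{thm-D}
A Grothendieck abelian category $\cG$ has no nonzero split factor if
and only if every stable $\infty$-category admitting a plain
equivalence from its homotopy category to $\D(\cG)$ is equivalent to
$\bD(\cG)$.  In that case a plain equivalence $\D(\cG)\he\D(\cG')$,
with $\cG'$ Grothendieck, implies $K_c(\cG)\he K_c(\cG')$.
\end{main}

We do not treat the unbounded derived category of an arbitrary abelian
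category, or perfect complexes on an arbitrary scheme, for which
\cite{CNS1,CNS2} have results in the triangulated setting.  Note also
that our conclusions are equivalences of homotopy theories.  They
therefore apply equally to nonconnective $K$-theory, topological
Hochschild homology, and so on.

\subsection{Organization}
Section~\ref{sec-prelim} collects facts about derived categories.
Section~\ref{sec-K} states a criterion for recognizing $\bD_b(\cE)$,
and Section~\ref{sec-compare} compares two triangulations.
Theorems~\ref{thm-A}--\ref{thm-C} are deduced in
Section~\ref{sec-proofs}.  Two proofs are postponed until after that:
the decomposition theorem is proved in Section~\ref{sec-decomp}, and
the recognition criterion in the appendix.  Section~\ref{sec-Groth}
proves Theorem~\ref{thm-D}.

\subsection{Notation and terminology}
Complexes are graded homologically, and $\Sigma$ raises degrees by one.
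Rings are unital and modules are right modules.  We write $\Mod R$,
$\modh R$ and $\proj R$ for the categories of all, finitely generated,
and finitely generated projective modules.  Semisimple rings are
Artinian, and `regular' always means von Neumann regular.

Subcategories are full and closed under isomorphism.  The summands of
finite sums of copies of $Z$ form the subcategory $\add Z$.  Morphism
groups in $\cT$ are written $\cT(X,Y)$.  Admissible short exact
sequences are called conflations, and admissible epimorphisms are
called deflations.  Recall that every equivalence between additive
categories is additive.

\section{Derived category preliminaries}\label{sec-prelim}

This section records what we need about split maps, truncations and
tilting complexes.  Throughout, $\cE$ is a small idempotent complete
exact category and $\cG$ is a Grothendieck category.  A general
reference is \cite{Bu}.

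\medskip

In an idempotent complete additive category, a map splits if and only
if it is the direct sum of an isomorphism and a zero map.  So the
source and target of a nonzero split map have a nonzero summand in
common.  This applies to $\Db(\cE)$ and $\D(\cG)$, which are idempotent
complete by \cite[2.8]{BS} and \cite[3.2]{BN}.

\begin{defn}
A subcategory $\cA'$ of an additive category $\cA$ is a \dfn{direct
factor} if there is a subcategory $\cA''$ such that every object of
$\cA$ is the sum of an object of $\cA'$ and an object of $\cA''$, and
there are no nonzero maps between $\cA'$ and $\cA''$ in either
direction.  It is a \dfn{split factor} if in addition every map in
$\cA'$ splits.
\end{defn}

\begin{example}\label{ex-factors}
\begin{enumerate}[(a)]
\item The direct factors of $\proj R$ are the categories $\proj eR$,
for $e$ a central idempotent.  Such a factor is split exactly when
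$eR$ is regular.  For $\Mod R$, and for $\modh R$ with $R$ right
Noetherian, the split factors correspond in the same way to the
semisimple direct factors of $R$.
\item Let $X$ be a connected Noetherian scheme, and suppose that
$\coh X$ or $\Qcoh X$ has a nonzero split factor.  The factor is closed
under subquotients, so it contains the residue field $k(x)$ of a closed
point.  Since $\cO_X$ is indecomposable and maps onto $k(x)$, it too
lies in the factor, and $\cO_X\to k(x)$ splits.  Hence $X$ is the
spectrum of a field.
\end{enumerate}
\end{example}

An idempotent complete category in which all maps split is abelian, and
its short exact sequences split.  Every complex over it is thus the sum
of a contractible complex and a complex with zero differential.  So if
$\cE'$ and $\cG'$ are split factors of $\cE$ and $\cG$, with
complements $\cE''$ and $\cG''$, then
\begin{equation}\label{eq-split}
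\Db(\cE)\he\Db(\cE'')\times\bigoplus_{\bZ}\cE',
\qquad
\D(\cG)\he\D(\cG'')\times\prod_{\bZ}\cG'.
\end{equation}
Here $\bigoplus$ denotes the category of finitely supported sequences.

We regard $\cE$ as a subcategory of $\Db(\cE)$.  It is closed under
summands, conflations extend to triangles, and there are no nonzero
maps $X\to\Sigma^nY$ for $X,Y\in\cE$ and $n<0$.  The Gabriel--Quillen
theorem provides a fully faithful exact functor from $\cE$ to an
abelian category, such that a map of $\cE$ which becomes an epimorphism
is a deflation \cite[A.7.1, A.7.16]{TT}.  Taking homology in that
abelian category defines functors $H_n$ on $\Db(\cE)$.  Let
$\Db^{\geq a}$ and $\Db^{\leq a}$ consist of the objects isomorphic to
complexes concentrated in degrees $\geq a$ and $\leq a$, respectively.

\begin{lemma}\label{le-trunc}
\begin{enumerate}[\rm (a)]
\item $W\in\Db^{\geq a}$ if and only if $H_i(W)=0$ for all $i<a$.
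\item $\Db^{\geq a}$ and $\Db^{\leq a}$ are closed under summands, and
$\Db^{\geq0}\cap\Db^{\leq0}=\cE$.
\item If $X,Y\in\cE$ and $n>0$, then every map $X\to\Sigma^nY$ vanishes
after composition with some deflation $P\to X$.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose that a complex $W$ vanishes below degree $c$ and that
$H_c(W)=0$.  Then $W_{c+1}\to W_c$ is a deflation.  Replacing these two
terms by the kernel, in degree $c+1$, gives a quasi-isomorphic
subcomplex.  Repeating this proves the nontrivial direction of (a).
Applied to a complex in degrees $\leq0$, it also proves the last claim
of (b).  Closure under summands follows from (a) and from (a) for
$\cE^{op}$.

For (c), write the map as $ts^{-1}$, with chain maps $s\colon V\to X$
and $t\colon V\to\Sigma^nY$ and $s$ a quasi-isomorphism.  By truncating
we may assume that $V$ lies in degrees $\geq0$.  Then $V_0\to X$ is a
deflation, and $t$ vanishes on the subcomplex $V_0$.
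\end{proof}

Finally, we quote the tilting theorem and its consequence for
$K$-theory.  A subcategory of a triangulated category is \dfn{thick}
if it is triangulated and closed under summands.

\begin{theorem}[{\cite[6.4]{R}, \cite[Theorems B and 4.2]{DS}}]
\label{thm-tilt}
Suppose that $U$ generates $\Dc(R)$ as a thick subcategory and that
$\Hom(U,\Sigma^nU)=0$ for $n\neq0$.  Then $R$ is derived equivalent to
$\End(U)$.  Derived equivalent rings have equivalent categories of
perfect complexes and equivalent $K$-theory spaces.
\end{theorem}

\section{$K$-theory and stable $\infty$-categories}\label{sec-K}

The $K$-theory of an essentially small stable $\infty$-category is
invariant under equivalences \cite[Section 7]{BGT}, and
$K(\bD_b(\cE))\he K(\cE)$ by the Gillet--Waldhausen theorem
\cite[1.11.7]{TT}.  To identify a $K$-theory space it is therefore
enough to recognize $\bD_b(\cE)$.

\medskip

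Let $\bC$ be a stable $\infty$-category with a plain equivalence
$\Ho\bC\he\Db(\cE)$.  Transporting structure gives a second
triangulation of $\Db(\cE)$.  We always write $(\Sigma,\Delta)$ for the
original suspension and class of triangles, and $(\Sp,\Delta')$ for the
new ones.

\begin{prop}\label{pr-recog}
If $\Sp^n\cE=\Sigma^n\cE$ for all $n\in\bZ$, then $\bC\he\bD_b(\cE)$.
In particular $K(\bC)\he K(\cE)$.
\end{prop}

The hypothesis is only an equality of subcategories.  It supplies no
isomorphisms $\Sigma X\iso\Sp X$, and it says nothing about $\Delta'$.
The proof is in the appendix.  The following example shows that we
cannot expect such isomorphisms to exist.

\begin{example}\label{ex-Dedekind}
Let $R$ be a Dedekind domain with a non-free invertible module $L$.
Every perfect complex is a sum of shifts of finitely generated modules.
The maps between such shifts are the groups $\Hom(M,N)$, from
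$\Sigma^nM$ to $\Sigma^nN$, and the torsion modules $\Ext^1(M,N)$, from
$\Sigma^nM$ to $\Sigma^{n+1}N$.

Put $L_1=L$ and $L_n=R$ for $n\neq1$, and set
$\Psi(\Sigma^nM)=\Sigma^n(M\otimes L_n)$.  Choosing a generator of
$L_n^{-1}\otimes L_{n+1}$ at each maximal ideal gives an isomorphism
$V\iso V\otimes L_n^{-1}\otimes L_{n+1}$, natural in torsion modules
$V$.  We obtain natural isomorphisms
\[ \Ext^1(M,N)\iso\Ext^1(M\otimes L_n,N\otimes L_{n+1}), \]
and these make $\Psi$ a plain autoequivalence of $\Dc(R)$.  Now
$\Psi\Sigma R=\Sigma L$ is not isomorphic to $\Sigma\Psi R=\Sigma R$.
Moreover $R\oplus\Sigma R$ has class $0$ in $K_0(R)$, while its image
has class $[R]-[L]\neq0$.
\end{example}

\section{Comparing triangulations}\label{sec-compare}

In this section $\cT$ is an additive category with two triangulations
$(\Sigma,\Delta)$ and $(\Sp,\Delta')$.  We compare first the
suspensions and then the cones.  Put
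\[ \Phi_n=\Sigma^{-n}\Sp^n \qquad (n\in\bZ). \]

\begin{defn}
An autoequivalence $\Phi$ of $\cT$ is \dfn{stably trivial} if for every
$f\colon X\to Y$ there are maps $a\colon X\to\Phi X$,
$b\colon\Phi Y\to Y$ and $h\colon Y\to X$ with
\begin{equation}\label{eq-st}
f=b\,\Phi(f)\,a+fhf,
\end{equation}
and if the same holds for $\Phi^{-1}$.
\end{defn}

The condition is self-dual.  It is preserved by conjugating with any
autoequivalence, and by restricting to a subcategory invariant under
$\Phi^{\pm1}$.

\begin{prop}\label{pr-Heller}
Each $\Phi_n$ is stably trivial.
\end{prop}

\begin{proof}
Let $\modh\cT$ be the category of finitely presented functors from
$\cT^{op}$ to abelian groups, and let $yX=\cT(-,X)$.  By Freyd
\cite[Section 3]{F}, $\modh\cT$ is abelian, the objects $yX$ are both
projective and injective, and every object is the image of some map
$yf$.  Write $F\sim G$ if $F$ and $G$ are isomorphic modulo the maps
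that factor through projectives.  Autoequivalences of $\cT$ extend to
$\modh\cT$ and preserve the relation $\sim$.

We next recall Heller's argument \cite[Section 16]{H}.  If $F$ is the
image of $yf\colon yX\to yY$, a triangle on $f$ gives an exact sequence
\[ 0\to F\to yY\to yZ\to y\Sigma X\to\Sigma F\to0. \]
So $\Sigma F$ is a third cosyzygy of $F$.  The same is true of $\Sp F$,
and comparison of injective resolutions gives $\Sigma F\sim\Sp F$.
This holds for every $F$.  Hence $\Sigma^nF\sim\Sp^nF$ for all
$n\in\bZ$, and $\Phi F\sim F$ for $\Phi=\Phi_n^{\pm1}$.

Now factor $yf$ as $\iota\pi$, with $\pi\colon yX\to F$ epic and
$\iota\colon F\to yY$ monic.  Choose $u\colon F\to\Phi F$ and
$v\colon\Phi F\to F$ such that $1-vu=\beta\alpha$, where
$\alpha\colon F\to P$, $\beta\colon P\to F$ and $P$ is projective,
hence also injective.  Projectivity and injectivity give maps $a$, $b$,
$\tilde\alpha$ and $\tilde\beta$ with
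\[ \Phi(\pi)\,ya=u\pi,\qquad yb\,\Phi(\iota)=\iota v,\qquad
\tilde\alpha\iota=\alpha,\qquad \pi\tilde\beta=\beta. \]
Define $h$ by $yh=\tilde\beta\tilde\alpha$.  Then
$y(b\,\Phi(f)\,a)=\iota vu\pi$ and $y(fhf)=\iota\beta\alpha\pi$, and the
sum of these is $yf$.
\end{proof}

We will use stable triviality only through the following lemma.

\begin{lemma}\label{le-use}
Let $\Phi$ be stably trivial.
\begin{enumerate}[\rm (a)]
\item Every $f\colon Y\to\Phi X$ can be written as $f=bg+fhf$, for some
$g\colon Y\to X$, $b\colon X\to\Phi X$ and $h\colon\Phi X\to Y$.
\item If $\cT(Y,X)=0$, then every map $Y\to\Phi X$ splits.  If
$\cT(X,Y)=0$, then every map $\Phi X\to Y$ splits.
\item If $\cT(X,\Phi X)=0$ or $\cT(\Phi X,X)=0$, then every map with
source or target $X$ splits.
\end{enumerate}
\end{lemma}

\begin{proof}
For (a), apply \eqref{eq-st} to $\Phi^{-1}$ and put
$g=\Phi^{-1}(f)a$.  Part (b) follows from (a) and its dual.  For (c) we
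may assume $\cT(X,\Phi X)=0$, after replacing $\Phi$ by its inverse if
necessary.  If $f$ has source $X$, then $a=0$ in \eqref{eq-st}.  If $f$
has target $X$, use \eqref{eq-st} for $\Phi^{-1}$; there $b$ lies in
$\cT(\Phi^{-1}X,X)=0$.
\end{proof}

The two kinds of cones may differ, but they generate the same objects
once the suspensions are under control.

\begin{lemma}\label{le-thick}
Let $\cU$ be thick for $(\Sigma,\Delta)$.  Then
\[ \cS=\{W \mid \Sp^nW\in\cU\text{ for all }n\in\bZ\} \]
is thick for $(\Sp,\Delta')$.
\end{lemma}

\begin{proof}
Only closure under cones needs an argument.  Let $f\colon X\to Y$ be a
map in $\cS$, and let $p\colon Y\to Z$ and $p'\colon Y\to Z'$ be its
cones for $\Delta$ and $\Delta'$.  Then $Z\in\cU$.  Both $p$ and $p'$
are weak cokernels of $f$, so there are maps $c$ and $c'$ with $cp'=p$
and $c'p=p'$.  Since $(1-c'c)p'=0$, the map $1-c'c$ factors through
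$\Sp X$.  Thus $Z'$ is a retract of $Z\oplus\Sp X$, and lies in $\cU$.
The same argument for $\Sp^nf$ shows that $\Sp^nZ'\in\cU$.
\end{proof}

Here is the central result.  Its proof is given in
Section~\ref{sec-decomp}.

\begin{theorem}[Decomposition theorem]\label{thm-decomp}
Let $\Phi$ be a stably trivial autoequivalence of $\Db(\cE)$, and put
$\cE_m=\{X\in\cE\mid\Phi X\in\Sigma^m\cE\}$.  Then every object of
$\cE$ is a finite sum of objects from the $\cE_m$, and there are no
nonzero maps from $\cE_m$ to $\cE_n$ for $m\neq n$.  For $m\neq0$,
$\cE_m$ is a split factor of $\cE$.
\end{theorem}

\begin{corollary}\label{cor-shift}
If $\cE$ has no nonzero split factor, then every triangulation
$(\Sp,\Delta')$ of $\Db(\cE)$ satisfies $\Sp^n\cE=\Sigma^n\cE$ for all
$n$.
\end{corollary}

\begin{proof}
By Proposition~\ref{pr-Heller} and the theorem, both $\Phi_n$ and
$\Phi_n^{-1}$ carry $\cE$ into itself.
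\end{proof}

\section{Proofs of the main results}\label{sec-proofs}

We start with exact categories, where little remains to be done.

\begin{proof}[Proof of Theorem~\ref{thm-C}]
Corollary~\ref{cor-shift} and Proposition~\ref{pr-recog} show that (1)
implies (2) and the statement about $K$-theory.

Conversely, let $\cE'$ be a nonzero split factor with complement
$\cE''$.  Let $\bP(\cE')$ be the stable $\infty$-category associated to
the dg category of $\bZ/2$-graded complexes over $\cE'$.  Its homotopy
category is $\cE'\times\cE'$, and its double suspension is the
identity.  Put
\[ \bC=\bD_b(\cE'')\times\bigoplus_{\bZ}\bP(\cE'). \]
By \eqref{eq-split}, a bijection $\bZ\times\bZ/2\iso\bZ$ gives a plain
equivalence $\Ho\bC\he\Db(\cE)$.  But $\bC$ has a nonzero object
isomorphic to its double suspension, and $\bD_b(\cE)$ has none.
\end{proof}

\begin{corollary}\label{cor-G}
\begin{enumerate}[\rm (a)]
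\item Let $\cE$ and $\cF$ be small idempotent complete exact
categories, and suppose that $\cE$ has no nonzero split factor.  If
there is a plain equivalence $\Db(\cE)\he\Db(\cF)$, then there is a
triangulated one, and $K(\cE)\he K(\cF)$.
\item Let $R$ and $S$ be right Noetherian, and suppose that $R$ has no
simple Artinian direct factor.  A plain equivalence
$\Db(\modh R)\he\Db(\modh S)$ implies $G(R)\he G(S)$.
\item Let $X$ and $Y$ be Noetherian schemes, with $X$ connected and not
the spectrum of a field.  A plain equivalence
$\Db(\coh X)\he\Db(\coh Y)$ implies $G(X)\he G(Y)$.
\end{enumerate}
\end{corollary}

\begin{proof}
For (a), take $\bC=\bD_b(\cF)$ in Theorem~\ref{thm-C}.  The other parts
follow from (a) and Example~\ref{ex-factors}.
\end{proof}

For Theorem~\ref{thm-B} we must keep track of the split factors.  A
ring may have infinitely many, and the point is that only finitely many
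have to be removed.

We treat both parts of the theorem together.  Call a ring
\dfn{negligible} if it is semisimple, in case (a), or regular, in case
(b).  Negligible rings are closed under finite products, direct
factors, and endomorphism rings of finitely generated projectives.  A
perfect complex over a negligible ring is the sum of its shifted
homology modules, and these are finitely generated projective
\cite[1.7, 1.11]{G}.  Its endomorphism ring is therefore negligible.  A
central idempotent $e\in R$ is called negligible if the ring $eR$ is.
A finite join of negligible idempotents is negligible.

Call $Z\in\Dc(R)$ \dfn{isolated} if $\add Z$ is a direct factor of
$\Dc(R)$ and $\End(Z)$ is negligible.  Let $\cN$ be the class of finite
sums of isolated objects.  These notions refer only to the ordinary
category $\Dc(R)$, so they are preserved by all plain equivalences.

\begin{lemma}\label{le-isolated}
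\begin{enumerate}[\rm (i)]
\item If $e$ is negligible, then the module $eR$ is isolated.
\item If $Z$ is isolated, then $Z\in\Dc(eR)$ for some negligible $e$,
and $\End(Z)$ is Morita equivalent to a finite product of negligible
direct factors of $R$.
\item Let $\Phi$ be a stably trivial autoequivalence of $\D(R)$, in
case {\rm(a)}, or of $\Dc(R)$, in case {\rm(b)}.  Then
$\Phi R\in\add(R\oplus Z)$ for some $Z\in\cN$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (i) follows from \eqref{eq-split} with $\cE=\proj R$.

For (ii), decompose $\Sigma^nR$ along the direct factor $\add Z$.  This
gives a central idempotent $e_n$ such that $\Sigma^ne_nR\in\add Z$ and
$\Hom(\Sigma^n(1-e_n)R,Z)=0$.  The first condition shows that $e_n$ is
negligible.  The second shows that $P_n=H_n(Z)$ is a module over
$e_nR$.  Let $e$ be the join of the finitely many $e_n$ with
$P_n\neq0$.  Then $Z\in\Dc(eR)$, so $Z\iso\bigoplus\Sigma^nP_n$ with
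each $P_n$ finitely generated projective.  Applying $H_n$ to
$\Sigma^ne_nR\in\add Z$ gives $e_nR\in\add P_n$.  Thus $P_n$ is a
progenerator for $e_nR$, and $\End(Z)=\prod\End(P_n)$ has the required
form.

For (iii), note that $\Dc(R)$ consists of the compact objects of
$\D(R)$ \cite[6.4]{BN}, and that plain equivalences preserve
compactness.  So in both cases $\Phi$ acts on $\Dc(R)=\Db(\proj R)$.
Theorem~\ref{thm-decomp} gives a finite decomposition
$R=\bigoplus e_mR$, with $e_m$ central and
$\Phi(e_mR)\in\Sigma^m(\proj R)$.  For $m\neq0$ the ring $e_mR$ is
regular.

In case (a) we can say more.  For $m\neq 0$ we have
$\Hom(e_mR,\Phi(e_mR))=0$, so by Lemma~\ref{le-use}(c) every map out of
$e_mR$ in $\D(R)$ splits.  In particular every quotient module of
$e_mR$ is a summand, and $e_mR$ is semisimple.

In both cases, then, $e_mR$ is isolated for $m\neq0$, and so is its
image under $\Phi$.  Take $Z=\bigoplus_{m\neq0}\Phi(e_mR)$.
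\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-B}]
By \eqref{eq-split} and a bijection $\bZ\iso\bZ\amalg\bZ$, duplicating
a negligible direct factor does not change the ordinary category
$\D(R)$ in case (a), or $\Dc(R)$ in case (b).  Together with
Theorem~\ref{thm-tilt}, this proves the `if' statements.

For the converse, use the given plain equivalence to transport the
triangulation coming from $S$.  In both cases we get a second
triangulation $(\Sp,\Delta')$ of $\cT=\Dc(R)$, and in case (a) it
extends to $\D(R)$.  Let $U\in\cT$ correspond to $S$.  Then
$\End(U)\iso S$, the object $U$ generates $\cT$ as a thick subcategory
for $(\Sp,\Delta')$, and $\cT(U,\Sp^nU)=0$ for $n\neq0$.

Apply Lemma~\ref{le-isolated}(iii), over the ring $S$, to $\Phi_n$ and
$\Phi_n^{-1}$.  Since $\cN$ is invariant under $\Sigma$ and $\Sp$, we
find $Z_n\in\cN$ with
\begin{equation}\label{eq-U}
\Sp^nU\in\add(\Sigma^nU\oplus Z_n),\qquad
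\Sigma^nU\in\add(\Sp^nU\oplus Z_n).
\end{equation}
From here on, `thick' refers to $(\Sigma,\Delta)$.  By the first
formula, the thick subcategory generated by $U$ and $\cN$ contains
every $\Sp^nU$.  By Lemma~\ref{le-thick} it is all of $\cT$.  Hence $R$
lies in the thick subcategory generated by $U\oplus Z'$, for a single
$Z'\in\cN$.

As $U$ is perfect, the set $I=\{n\neq0\mid\cT(U,\Sigma^nU)\neq0\}$ is
finite.  By Lemma~\ref{le-isolated}(ii) there is a negligible $e\in R$
such that $\Dc(eR)$ contains $Z'$ and all the $Z_n$ with $n\in I$.  Put
\[ R_0=(1-e)R,\qquad R_1=eR,\qquad U_0=U(1-e),\qquad U_1=Ue, \]
and let $S_i=\End(U_i)$.  Then $R=R_0\times R_1$ and
$S\iso S_0\times S_1$, with $R_1$ and $S_1$ negligible.

Multiplication by $1-e$ kills $Z'$, so $U_0$ generates $\Dc(R_0)$.  For
$n\in I$ we have $\cT(U_0,\Sp^nU\oplus Z_n)=0$, so
$\cT(U_0,\Sigma^nU_0)=0$ by the second formula in \eqref{eq-U}.  For
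the other $n\neq0$ this vanishing is automatic.  By
Theorem~\ref{thm-tilt}, $R_0$ is derived equivalent to $S_0$.
Consequently $R\times S_1$ is derived equivalent to $S\times R_1$.

The object $U_1$ corresponds to the negligible factor $S_1$ of $S$, so
it is isolated by Lemma~\ref{le-isolated}(i) over $S$.  By part (ii)
over $R$, the ring $S_1$ is Morita equivalent to a finite product $A$
of negligible factors of $R$.  In the same way the object $eR$ is
isolated, so $R_1$ is Morita equivalent to a finite product $B$ of
negligible factors of $S$.  Thus $R\times A$ is derived equivalent to
$S\times B$.  The statement about $K$-theory follows from
Theorem~\ref{thm-tilt}, because $K$-theory preserves finite products.

If $R$ has no nonzero negligible factor, then $e=0$ and $R_1=S_1=0$.
Finally, suppose that $R$ and $S$ are indecomposable.  If one of them
is not negligible, we are in the previous situation, by symmetry.  If
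both are negligible, then $R$ is an isolated object.  So the ring $R$
is Morita equivalent to a finite product of copies of $S$, and
indecomposability allows only one copy.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-A}]
The hypothesis says that $R$ has no nonzero semisimple direct factor.
Apply Theorem~\ref{thm-B}(a) with $A=B=0$.
\end{proof}

\section{Splitting off the wrong degrees}\label{sec-decomp}

In this section we prove Theorem~\ref{thm-decomp}.  Let $\Phi$ be a
stably trivial autoequivalence of $\Db(\cE)$.  For $X\in\cE$, we remove
the unwanted parts of $\Phi X$ one degree at a time, starting from the
ends.

\begin{lemma}\label{le-peel}
Let $X\in\cE$, and suppose that $\Phi X\in\Db^{\geq a}$ with $a<0$.
Then $X\iso X_1\oplus X_2$ in $\cE$, with $X_1\in\cE_a$ and
$\Phi X_2\in\Db^{\geq a+1}$.
\end{lemma}

\begin{proof}
Represent $W=\Phi X$ by a complex in degrees $\geq a$, and let $Y$ be
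its term in degree $a$.  The inclusion $f\colon\Sigma^aY\to W$ is an
epimorphism on $H_a$.  By Lemma~\ref{le-use}(a) we can write
\[ f=bg+fhf,\qquad g\colon\Sigma^aY\to X,\qquad
h\colon W\to\Sigma^aY. \]
Since $H_a(X)=0$, we have $H_a(f)=H_a(f)H_a(h)H_a(f)$.  Cancelling the
epimorphism $H_a(f)$ on the right shows that $H_a(h)$ is a
monomorphism.

There are no nonzero maps $X\to\Sigma^aY$, because $a<0$.  So $h$
splits by Lemma~\ref{le-use}(b).  Write $W\iso W_1\oplus W_2$, where
$h$ vanishes on $W_2$ and identifies $W_1$ with a summand of
$\Sigma^aY$.  Then $W_1\in\Sigma^a\cE$.  Also $H_a(W_2)=0$, since
$H_a(h)$ is monic, and therefore $W_2\in\Db^{\geq a+1}$ by
Lemma~\ref{le-trunc}(a).  The objects $X_i=\Phi^{-1}W_i$ are summands of
$X$, so they lie in $\cE$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-decomp}]
Let $X\in\cE$.  Since $\Phi X$ is bounded, finitely many applications
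of Lemma~\ref{le-peel} give
\[ X\iso X'\oplus\bigoplus_{m<0}X_m,\qquad X_m\in\cE_m,\quad
\Phi X'\in\Db^{\geq0}. \]
Stable triviality is self-dual, so the lemma also holds for $\cE^{op}$.
Applying that version to $X'$ gives
\[ X'\iso X_0\oplus\bigoplus_{m>0}X_m,\qquad X_m\in\cE_m\ (m>0),\quad
\Phi X_0\in\Db^{\leq0}. \]
Now $\Phi X_0$ is a summand of $\Phi X'$, so it lies in
$\Db^{\geq0}\cap\Db^{\leq0}=\cE$ by Lemma~\ref{le-trunc}(b).  Thus
$X_0\in\cE_0$, and we have the required decomposition.

Next let $X\in\cE_m$.  If $m<0$ then $\Hom(X,\Phi X)=0$, and if $m>0$
then $\Hom(\Phi X,X)=0$.  So for $m\neq0$ every map to or from $X$
splits, by Lemma~\ref{le-use}(c).  In particular every map between
$\cE_m$ and $\cE_n$ splits when $m\neq n$.  A nonzero such map would
give a nonzero common summand, whose image under $\Phi$ would lie in
$\Sigma^m\cE\cap\Sigma^n\cE=0$.  Hence there is no such map, and
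$\cE_m$ is a split factor for $m\neq0$.
\end{proof}

\section{The version for Grothendieck categories}\label{sec-Groth}

We now prove Theorem~\ref{thm-D}.  Let $\cT=\D(\cG)$, with its standard
$t$-structure $(\cT_{\geq0},\cT_{\leq0})$.  The truncation functors of
this $t$-structure take the place of Lemma~\ref{le-peel}.

\begin{prop}\label{pr-t}
Suppose that $\cG$ has no nonzero split factor, and let $(\Sp,\Delta')$
be any triangulation of $\cT$.  Then $\Sp^n\cT_{\geq j}=\cT_{\geq j+n}$
and $\Sp^n\cT_{\leq j}=\cT_{\leq j+n}$ for all $j$ and $n$.  Moreover
$(\cT_{\geq0},\cT_{\leq0})$ is a $t$-structure for $(\Sp,\Delta')$.
\end{prop}

\begin{proof}
Let $\Phi$ be stably trivial, let $X\in\cG$, and put $W=\Phi X$.  By
Lemma~\ref{le-use}(b), the maps $\tau_{\geq1}W\to W$ and
$W\to\tau_{\leq-1}W$ split.  The first is monic on homology and the
second is epic on homology, so they are a split monomorphism and a
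split epimorphism.  Hence
$W\iso\tau_{\geq1}W\oplus H_0W\oplus\tau_{\leq-1}W$.

Let $\cG_+$, $\cG_0$ and $\cG_-$ consist of the objects of $\cG$ which
$\Phi$ carries into $\cT_{\geq1}$, $\cG$ and $\cT_{\leq-1}$,
respectively.  We have just seen that every object of $\cG$ is a sum of
objects from these three subcategories.  By Lemma~\ref{le-use}(c),
every map to or from an object of $\cG_\pm$ splits.  The three
subcategories have no nonzero object in common pairwise, so $\cG_+$ and
$\cG_-$ are split factors, as in the proof of
Theorem~\ref{thm-decomp}.  They therefore vanish, and
$\Phi\cG\subseteq\cG$.

Applying this to $\Sigma^{-j}\Phi^{\pm1}\Sigma^j$ gives
$\Phi\Sigma^j\cG=\Sigma^j\cG$ for all $j$.  Testing against injectives
shows that $\cT_{\geq j}$ is the left orthogonal of
$\bigcup_{i<j}\Sigma^i\cG$, and $\cT_{\leq j}$ is the right orthogonal
of $\cT_{\geq j+1}$.  So $\Phi$ preserves both.  The first assertion is
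the case $\Phi=\Phi_n$.

It remains to construct truncation triangles in $\Delta'$.  For any
$W$, let $W'$ be the $\Delta'$-cone of $\tau_{\geq0}W\to W$.  The map
$\cT(V,\tau_{\geq0}W)\to\cT(V,W)$ is bijective for $V\in\cT_{\geq0}$.
It is injective for $V\in\cT_{\geq-1}$, because its kernel is a
quotient of $\cT(V,\Sigma^{-1}\tau_{\leq-1}W)=0$.  Now let
$V\in\cT_{\geq0}$, so that $\Sp^{-1}V\in\cT_{\geq-1}$.  The long exact
sequence for $\Delta'$ gives $\cT(V,W')=0$.  Thus $W'\in\cT_{\leq-1}$.
\end{proof}

Truncation functors are adjoints of inclusions, so they are the same
for both triangulations.  In particular the usual functor
$H_0\colon\cT\to\cG$ is homological for $\Delta'$.  Also
$H_0(\Sp^{-n}W)=0$ if and only if $H_n(W)=0$, so the functors
$H_0\Sp^{-n}$ together detect zero objects.

The rest of the argument is a form of the Gabriel--Popescu method for
proving uniqueness of enhancements, used in \cite{LO,CS,An} and
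\cite[Appendix C]{SAG}.  Choose a generator $U$ of $\cG$ and let
$R=\End(U)$.  The Gabriel--Popescu theorem \cite{GP} says that the left
adjoint $q\colon\Mod R\to\cG$ of $\cG(U,-)$ is exact, and that the
counit $q\,\cG(U,X)\to X$ is an isomorphism.

\begin{proof}[Proof of Theorem~\ref{thm-D}]
Suppose that $\cG$ has no nonzero split factor.  Let $\bC$ be a stable
$\infty$-category with a plain equivalence $\Ho\bC\he\cT$, and let
$(\Sp,\Delta')$ be the resulting triangulation.  Coproducts in $\Ho\bC$
are coproducts in $\bC$, as one checks on homotopy groups of mapping
spaces.  So $\bC$ is cocomplete \cite[1.4.4.1]{HA}.  By
Proposition~\ref{pr-t}, $\cT(\Sp^nU,U)=0$ for $n>0$.  The connective
cover of the endomorphism ring spectrum of $U$ is therefore the
discrete ring $R$.  We obtain adjoint functors
\[ L\colon\bD(R)\rightleftarrows\bC\colon\rho, \]
where $LR=U$ and $\rho W$ is the mapping spectrum from $U$ to $W$.

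For $M\in\D(R)$, the composite $H_0M\to\cT(U,LM)\to\cG(U,H_0LM)$ has an
adjoint $qH_0M\to H_0LM$.  This is a natural map between homological
functors which preserve coproducts.  It is an isomorphism on all shifts
of $R$, and hence on every $M$.  Thus
\begin{equation}\label{eq-ker}
\ker L=\{M\mid qH_nM=0\text{ for all }n\}.
\end{equation}
Also, the effect on $H_0$ of the counit $L\rho W\to W$ is identified
with the natural map
\[ \varepsilon_W\colon q\,\cT(U,W)\to H_0W. \]

We claim that $\varepsilon_W$ is an isomorphism.  This is true for
$W\in\cG$.  Any $W$ receives a map from an object of $\cG$ which is
epic on $H_0$, namely the inclusion of the $0$-cycles.  So
$\varepsilon_W$ is always epic.  Its kernel is $qN$, where $N$ is the
module of maps $f\colon U\to W$ with $H_0(f)=0$.  For such an $f$, let
$F\to U$ be its $\Delta'$-fiber.  This map is epic on $H_0$.  Since
$\varepsilon_F$ is epic and $\varepsilon_U$ is invertible,
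$q\,\cT(U,F)\to q\,\cT(U,U)$ is epic.  Its cokernel is $q(fR)$, which
therefore vanishes.  As $N$ is the sum of its submodules $fR$, we get
$qN=0$.  This proves the claim.

Applying the claim to every $\Sp^{-n}W$ shows that the counit is an
equivalence.  So $\rho$ is fully faithful, and identifies $\bC$ with
the right orthogonal of $\ker L$ in $\bD(R)$.  By \eqref{eq-ker} this
subcategory does not depend on $\bC$.  Since $\bD(\cG)$ is one possible
choice of $\bC$, we conclude that $\bC\he\bD(\cG)$.  Restricting to
compact objects gives the statement about $K_c$.

Conversely, let $\cG_1$ be a nonzero split factor with complement
$\cG_2$.  In the notation of the proof of Theorem~\ref{thm-C}, put
$\bC=\bD(\cG_2)\times\prod_{\bZ}\bP(\cG_1)$.  By \eqref{eq-split} there
is a plain equivalence $\Ho\bC\he\cT$.  Now $\Ho\bC$ has a nonzero
object $W$ such that every map to or from $W$ splits and every summand
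of $W$ is isomorphic to its double suspension.  There is no such object
in $\cT$.  Indeed, if the truncation maps of $W\in\cT$ split, then each
$\Sigma^nH_nW$ is a summand of $W$.  So $\bC\not\he\bD(\cG)$.
\end{proof}

\appendix

\section{Proof of Proposition~\ref{pr-recog}}

Let $\cT=\Db(\cE)$.  Recall that $(\Sp,\Delta')$ is the triangulation
of $\cT$ coming from $\bC$, and that $\Sp^n\cE=\Sigma^n\cE$ for all
$n$.  We use the following universal property.

\begin{theorem}[{\cite[7.4.12]{BCKW}}]\label{thm-univ}
A functor from $\cE$ to a stable $\infty$-category which preserves
finite sums and takes conflations to cofiber sequences extends to an
exact functor on $\bD_b(\cE)$.
\end{theorem}

For $X,Y\in\cE$ and $n>0$ we have $\cT(\Sp^nX,Y)=0$.  So the mapping
spaces of $\bC$ between objects of $\cE$ are discrete, and we may
regard $\cE$ as a full subcategory of $\bC$.

\begin{lemma}
Every conflation $X\xrightarrow{i}Y\xrightarrow{p}Z$ of $\cE$ is a
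cofiber sequence in $\bC$.
\end{lemma}

\begin{proof}
Let $p'\colon Y\to Z'$ be the cofiber of $i$ in $\bC$.  The comparison
map $c\colon Z'\to Z$ satisfies $cp'=p$ in $\cT$.  The conflation
extends to a triangle in $\Delta$, so $p$ is a weak cokernel of $i$ in
$\cT$.  Hence there is a map $c'$ with $c'p=p'$.  Then $cc'p=p$, and
$cc'=1$ because $p$ is epic in $\cE$.

In the other direction, $(1-c'c)p'=0$, so $1-c'c$ factors through a map
$\Sp X\to Z'$.  Consider the exact sequence
\[ \cT(\Sp X,Y)\to\cT(\Sp X,Z')\to\cT(\Sp X,\Sp X)\to\cT(\Sp X,\Sp Y). \]
The first group is zero, and the last map is injective because $i$ is
monic in $\cE$.  So $\cT(\Sp X,Z')=0$ and $c'c=1$.
\end{proof}

Theorem~\ref{thm-univ} now gives an exact functor
$r\colon\bD_b(\cE)\to\bC$ extending the inclusion of $\cE$.  The next
step is the effaceability argument of \cite[3.1.16]{BBD}; compare also
\cite{Lo}.

\begin{lemma}
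The functor $r$ is fully faithful.
\end{lemma}

\begin{proof}
Since $\cE$ generates $\bD_b(\cE)$, it is enough to show that the
induced maps
\[ r_n\colon\cT(X,\Sigma^nY)\to\cT(X,\Sp^nY) \]
are bijective for all $X,Y\in\cE$.  For $n<0$ both groups vanish, and
$r_0$ is the identity.  Let $n>0$, and assume that $r_{n-1}$ is always
bijective.  A conflation $K\to P\to X$ gives an exact sequence
\[ \cT(P,\Sigma^{n-1}Y)\to\cT(K,\Sigma^{n-1}Y)\xrightarrow{\ \delta\ }
\cT(X,\Sigma^nY)\to\cT(P,\Sigma^nY). \]
The functor $r$ maps it to the corresponding exact sequence for $\Sp$,
whose connecting map we call $\delta'$.

Suppose that $r_n\xi=0$.  By Lemma~\ref{le-trunc}(c) we can choose the
conflation so that $\xi=\delta\eta$ for some $\eta$.  Then
$\delta'r_{n-1}\eta=0$, so $r_{n-1}\eta$ extends over $P$.  By the
inductive hypothesis $\eta$ also extends over $P$, and $\xi=0$.

Now let $\xi'\in\cT(X,\Sp^nY)$.  By assumption $\Sp^nY\iso\Sigma^nY'$
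for some $Y'\in\cE$, so Lemma~\ref{le-trunc}(c) applies to $\xi'$ too.
For a suitable conflation we have $\xi'=\delta'\eta'$.  Then
$\xi'=r_n(\delta\,r_{n-1}^{-1}\eta')$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{pr-recog}]
It remains to show that $r$ is essentially surjective.  Let
$\cU\subseteq\cT$ be its essential image.  Since $r$ is exact and fully
faithful, and $\Db(\cE)$ is idempotent complete, $\cU$ is thick for
$(\Sp,\Delta')$.  It contains $\Sp^n\cE=\Sigma^n\cE$ for every $n$.
Apply Lemma~\ref{le-thick} with the two triangulations interchanged.
It shows that $\cU$ contains the thick subcategory generated by $\cE$
for $(\Sigma,\Delta)$, which is all of $\cT$.
\end{proof}

\end{document}
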